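\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Var}{Var}

\title{The sharp spectral bound for the torsion function\\ and maximal rate conformal Skorokhod embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mariano and Panzo bounded the principal Dirichlet eigenvalue of a domain in terms of its Brownian exit distribution and the best constant $C_d$ in the spectral upper bound for the torsion function. We determine $C_d$ in every dimension $d\geq 2$, in terms of Bessel functions and the solution of one first order differential equation. In particular $1.660<C_2<1.663$, where the previous upper bound was $2.0379$, and $C_d=d/8+\sqrt{\pi d}/4+O(d^{1/6})$. The upper bound comes from a single radial weight, and its sharpness from perforated domains that imitate a radial killing measure. We then show that the conformal Skorokhod embedding problem always has a solution of maximal rate. Contrary to a conjecture, Gross's domain is not such a solution for the uniform distribution, or for any distribution with a positive $C^1$ density on a bounded interval.
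\end{abstract}

\noindent\textbf{Keywords:} torsion function; principal eigenvalue; sharp constant; conformal Skorokhod embedding; Brownian symmetrization.

\smallskip
\noindent\textbf{AMS MSC 2020:} Primary 35P15, 60J65; Secondary 30C70, 49Q10, 60G40.

\section{Introduction}

Let $W=(W^{(1)},\dots,W^{(d)})$ be a Brownian motion in $\mathbb{R}^d$, $d\geq2$, and write $\tau_D$ for its exit time from a domain $D$. The \emph{torsion function} and the \emph{rate} of $D$ are
\[
u_D(x)=\mathbb{E}_x[\tau_D],\qquad
\lambda(D)=\inf_{0\neq\phi\in H^1_0(D)}\frac{\int|\nabla\phi|^2}{2\int\phi^2}.
\]
Thus $\lambda(D)$ is half the principal Dirichlet eigenvalue, and it is the exponential rate of decay of $\mathbb{P}_x(\tau_D>t)$. Given a distribution $\mu$ on $\mathbb{R}$ with mean zero and finite positive variance, a simply connected domain $D\subset\mathbb{C}$ containing $0$ solves the \emph{conformal Skorokhod embedding problem} (CSEP) for $\mu$ if, under $\mathbb{P}_0$,
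\[
\Real W_{\tau_D}\sim\mu\qquad\text{and}\qquad\mathbb{E}_0[\tau_D]<\infty.
\]
Gross \cite{Gross} posed this problem and constructed a solution $G_\mu$ for each such $\mu$.

The study of the rates of solutions was begun by Mariano and Panzo \cite{MP}. Their lower bound is sharp, and solutions of minimal rate were constructed in general by Boudabra and Markowsky \cite{BM}. Their upper bound \cite[Theorem 1]{MP} reads
\begin{equation}\label{eq:MP}
\lambda(D)\leq C_d\,\mathbb{E}_0\Big[\big(W^{(i)}_{\tau_D}\big)^2\Big]^{-1},
\end{equation}
where
\[
C_d=\sup\big\{\lambda(D)\|u_D\|_\infty : D\subset\mathbb{R}^d\text{ a domain},\ \lambda(D)>0\big\},
\]
and it gave them $\lambda(D)\leq 2.0379/\Var\mu$ for the CSEP. They recorded two open problems:
\begin{enumerate}[label=\Alph*.]
\item What is the value of $C_d$?
\item Which solutions of the CSEP have maximal rate? Is $G_\mu$ one of them?
\end{enumerate}

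Question A is much older than the CSEP. Ba\~nuelos and Carroll \cite{BC} bounded $\lambda(D)\|u_D\|_\infty$ for simply connected planar domains, and noticed that the equilateral triangle, with value $4\pi^2/27\approx1.4622$, does better than the disk. Bounds for arbitrary domains are due to van den Berg and Carroll \cite{vdBC}, Giorgi and Smits \cite{GS}, and Vogt \cite{Vogt}, who proved
\begin{equation}\label{eq:Vogt}
C_d\leq\frac d8+\frac14\sqrt{5\Big(1+\frac14\log2\Big)d}+1.
\end{equation}
The estimate $C_2\leq2.0379$ comes from a refinement of Vogt's method by Ba\~nuelos, Mariano and Wang \cite{BMW}. Balls give the value $d/8+O(d^{1/3})$, so they confirm the first term of \eqref{eq:Vogt} but leave the order of the second undecided. Henrot, Lucardesi and Philippin \cite{HLP} studied the associated shape optimization problem and proved that it has a maximizer among convex sets.

As for Question B, Boudabra and Hamza \cite{BH} call the passage from a solution $D$ to $G_\mu$ \emph{Brownian symmetrization}, and conjecture that it increases the principal eigenvalue. Gross's domain is known to minimize area, by work of Pruss and Boudabra, although it need not minimize perimeter; see \cite{Boudabra} and the references there.

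Our \textbf{main results} are as follows. Theorem \ref{thm:sharp} answers Question A in every dimension and so gives the optimal form of \eqref{eq:MP}. Theorem \ref{thm:values} evaluates the answer in the plane and in high dimensions. Turning to Question B, Theorem \ref{thm:existence} shows that a maximal rate solution always exists, and Theorem \ref{thm:Gross} shows that for a large class of distributions $G_\mu$ is not one. This disproves the conjecture from \cite{BH}.

\section{Main Results}\label{sec:results}

Throughout, $n=d-1$. Let $j$ be the first positive zero of the Bessel function $J_{d/2-1}$, and put
\[
b(r)=\frac{J_{d/2}(r)}{J_{d/2-1}(r)},\qquad 0<r<j.
\]
Let $P$ be the solution on $(0,\infty)$ of
\begin{equation}\label{eq:ODE}
P'=\frac{1-P^2}{1+3P^2}\Big(3P^2-1-\frac{nP}{r}\Big),\qquad \lim_{r\to\infty}P(r)=\frac1{\sqrt3}.
\end{equation}
By Lemma \ref{lem:P} below, $P$ exists, is unique, and takes values in $(1/\sqrt3,1)$.

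\begin{thm}\label{thm:sharp}
Let $d\geq2$. The equation
\begin{equation}\label{eq:match}
b(R)=P(R)+\frac{2R}{d}\big(1-P(R)^2\big)
\end{equation}
has exactly one root $R\in(0,j)$, and
\begin{equation}\label{eq:Cd}
C_d=\frac{R^2}{2d}+\frac{1}{2\big(1-P(R)^2\big)}.
\end{equation}
If $D\subset\mathbb{R}^d$ is a domain containing $0$ with $\lambda(D)>0$, then for $1\leq i\leq d$,
\begin{equation}\label{eq:strict}
\lambda(D)\,\mathbb{E}_0\Big[\big(W^{(i)}_{\tau_D}\big)^2\Big]=\lambda(D)\,\mathbb{E}_0[\tau_D]<C_d.
\end{equation}
No smaller constant is possible in \eqref{eq:strict}, even for bounded domains.
\end{thm}

The next result shows that the second term of \eqref{eq:Vogt} has the correct order, and that the correct coefficient is obtained by replacing $5(1+\frac14\log2)\approx5.87$ with $\pi$.

\begin{thm}\label{thm:values}
We have $1.660<C_2<1.663$. Moreover, as $d\to\infty$,
\[
C_d=\frac d8+\frac{\sqrt{\pi d}}{4}+O\big(d^{1/6}\big).
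\]
\end{thm}

We now return to the CSEP. Let $C_*$ be the supremum of $\lambda(D)\Var\mu$ over all $\mu$ and all solutions $D$ of the CSEP for $\mu$.

\begin{thm}\label{thm:existence}
For every $\mu$ with mean zero and finite positive variance, the CSEP has a solution of maximal rate. The supremum $C_*$ is also attained, and
\[
\frac{4\pi^2}{27}\leq C_*<C_2.
\]
In particular, every solution satisfies $\lambda(D)<1.663/\Var\mu$.
\end{thm}

For the uniform distribution, the upper bound in \cite{MP} was $6.1136$.

\begin{cor}
Every solution of the CSEP for $\mathrm{U}[-1,1]$ has rate less than $4.989$.
\end{cor}

\begin{thm}\label{thm:Gross}
Suppose that $\mu$ has mean zero, is concentrated on a bounded open interval, and has a positive $C^1$ density on that interval. Then the CSEP for $\mu$ has a solution $D$ with $\lambda(D)>\lambda(G_\mu)$.
\end{thm}

\begin{rem}
Nothing is assumed about the density at the endpoints. Theorem \ref{thm:Gross} therefore covers both $\mathrm{U}[-1,1]$ and the arcsine law, for which $G_\mu$ is a disk.
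\end{rem}

\begin{rem}
Theorem \ref{thm:sharp} is sharp in the class of all domains. We do not determine the constant $C_*\in(1.462,1.663)$ for simply connected domains, nor the shape of the maximal rate solutions.
\end{rem}

\section{The Extremal Profile}\label{sec:profile}

In this section we construct the radial function $w$ which is approached by the normalized torsion functions of nearly extremal domains. It is a paraboloid in the ball of radius $R$, and outside this ball it equals
\[
U=\frac1{2(1-P^2)}.
\]
We will use the notation
\[
\zeta=3P-\frac1P,\quad \delta=\frac nr-\zeta,\quad K=\frac1P-P,\quad
\beta=\frac{P^2}{(1+3P^2)(1-P^2)},\quad Y=U^2P.
\]
For any solution with values in $(0,1)$, the differential equation in \eqref{eq:ODE} gives
\begin{equation}\label{eq:derivs}
\zeta'=-K\delta,\qquad \delta'=K\delta-\frac n{r^2},\qquad U'=-\beta\delta,\qquad Y'=-\delta Y.
\end{equation}
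Since $\zeta Y=(3P^2-1)U^2$ and $1/U=2(1-P^2)$, the last identity can be written as
\begin{equation}\label{eq:Y}
Y'+\frac nrY=U^2-U+\frac{Y^2}{U^2}.
\end{equation}

\begin{lem}\label{lem:P}
Problem \eqref{eq:ODE} has a unique solution. It satisfies $1/\sqrt3<P<1$ and $P'<0$, and $U$ is decreasing and convex.
\end{lem}

\begin{proof}
Let $P_k$ solve the differential equation with $P_k(k)=1/\sqrt3$, and follow it to the left. It stays below the constant solution $1$. The associated $\delta$ is positive at $k$, and it stays positive, since $\delta'<0$ at any zero of $\delta$. Hence $P_k$ is decreasing and exists on $(0,k]$, with $1/\sqrt3\leq P_k<1$ and $3P_k-1/P_k<n/r$. Solutions do not cross, so $P_k$ increases with $k$ to a solution $P$ on $(0,\infty)$ with $1/\sqrt3<P\leq1$ and $3P-1/P\leq n/r$. It follows that $P\to1/\sqrt3$ at infinity, and therefore also that $P<1$.

The derivative with respect to $P$ of the right side of the differential equation tends to $2/\sqrt3>0$ as $(r,P)\to(\infty,1/\sqrt3)$. The distance between two distinct solutions of \eqref{eq:ODE} would thus eventually increase, which is impossible as it tends to zero. This proves uniqueness.

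Since $K>0$ and $\delta\to0$ at infinity, \eqref{eq:derivs} gives
\begin{equation}\label{eq:delta}
\delta(r)=\int_r^\infty\frac n{t^2}\exp\Big(-\int_r^tK\Big)\,dt>0.
\end{equation}
So $P$ and $U$ have negative derivatives, and $K$ is increasing. Then \eqref{eq:delta} implies $\delta\leq n/(r^2K)$, that is, $\delta'\leq0$. Also $\beta$ is decreasing in $r$, because $1/\beta=P^{-2}+2-3P^2$. Hence $-U'=\beta\delta$ is decreasing.
\end{proof}

Let $j=j_1<j_2<\cdots$ be the positive zeros of $J_{d/2-1}$. We recall from \cite{Watson} the standard formulas
\begin{equation}\label{eq:Bessel}
b'+\frac nrb=1+b^2,\qquad b(r)=\sum_{k\geq1}\frac{2r}{j_k^2-r^2}.
\end{equation}
As $b$ runs from $0$ to $\infty$ on $(0,j)$, while the right side of \eqref{eq:match} is bounded and exceeds $1/\sqrt3$, equation \eqref{eq:match} has a root. Fix any root $R$; its uniqueness will be shown in Section \ref{sec:proof1}. Set
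\[
M=U(R)+\frac{R^2}{2d},\qquad w_1(r)=M-\frac{r^2}{2d},\qquad p_1=b+\frac{w_1'}{w_1}.
\]
Then $w_1(R)=U(R)$, and \eqref{eq:match} says that $p_1(R)=P(R)$. We can therefore define continuous functions on $[0,\infty)$ by
\[
(w,p)=\begin{cases}(w_1,p_1),&r\leq R,\\ (U,P),&r\geq R.\end{cases}
\]
Note that $3/4<w\leq M$. We identify functions of $r=|x|$ with radial functions on $\mathbb{R}^d$, and write $B_r$ for the open ball of radius $r$ about $0$.

\begin{lem}\label{lem:profile}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $r\neq R$ we have $(w^2p)'+\frac nr w^2p=w^2-w+w^2p^2$.
\item The function $p_1$ is defined on $[0,j)$, with $p_1(0)=0$ and $p_1'>0$. In particular $0\leq p<1$.
\item The function $\omega=2(1-p^2)w-1$ is positive for $r<R$ and zero for $r\geq R$.
\item We have $U'(R)>-R/d$, and $1+\Delta w>1/d$ for $r>R$.
\end{enumerate}
\end{lem}

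\begin{proof}
Let $\rho=\sqrt{2dM}>R$ be the zero of $w_1$, and let $y=w_1^2p_1=w_1^2b+w_1w_1'$. Using \eqref{eq:Bessel} and $\Delta w_1=-1$, we find for $r<\min(\rho,j)$ that
\begin{equation}\label{eq:y}
y'+\frac nry=w_1^2-w_1+(w_1b+w_1')^2=w_1^2-w_1+\frac{y^2}{w_1^2}.
\end{equation}
Together with \eqref{eq:Y}, this proves (i).

We claim that $\rho>j$. Suppose instead that $\rho\leq j$. The convex function $t\mapsto t^2-t+Y^2/t^2$ on $(0,\infty)$ is smallest at $t=U$, where its derivative is $2U(1-P^2)-1=0$. So \eqref{eq:Y} and \eqref{eq:y} give
\[
(y-Y)'\geq\Big(\frac{y+Y}{w_1^2}-\frac nr\Big)(y-Y)\qquad\text{on }[R,\rho).
\]
Since $y(R)=Y(R)$, we get $y\geq Y$ on $[R,\rho)$. But $b$ has at most a simple pole at $\rho$, so $y\to0$ there, whereas $Y(\rho)>0$. This proves the claim. Now
\[
p_1(r)=\sum_{k\geq1}\frac{2r}{j_k^2-r^2}-\frac{2r}{\rho^2-r^2}
\]
is an odd power series on $(-j,j)$ with positive coefficients, which gives (ii). It follows that $\omega$ is strictly decreasing on $[0,R]$. It vanishes on $[R,\infty)$ by the definition of $U$, so (iii) holds.

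Finally, \eqref{eq:Y} and \eqref{eq:y} show that $y'(R)=Y'(R)$. Thus
\[
\frac{2w_1'}{w_1}+\frac{p_1'}{p_1}=\frac{2U'}{U}+\frac{P'}{P}\qquad\text{at }r=R.
\]
As $p_1'(R)>0>P'(R)$, we conclude that $U'(R)>w_1'(R)=-R/d$. For $r>R$, convexity gives $\Delta U\geq nU'(R)/r>-n/d$, which completes (iv).
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:proof1}

We prove separately that $C_d\leq M$ and $C_d\geq M$. Both halves use the ground state substitution with a torsion function in place of the ground state, a device familiar from landscape theory \cite{ADFJM}. Exponential weights also underlie the semigroup estimates in \cite{Vogt}. Our weight is
\[
\psi(r)=\exp\Big(-\int_0^rp\Big).
\]
It is Lipschitz, decays exponentially, and satisfies $|\nabla\psi|=p\psi$.

\begin{lem}\label{lem:upper}
Let $D$ be a domain containing $0$ with $\lambda(D)\geq1/2$, and let $v=u_D/2$, extended by zero outside $D$. Then
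\begin{equation}\label{eq:stability}
\int_{\mathbb{R}^d}(1-p^2)(v-w)^2\psi^2\leq\big(M-v(0)\big)\int_{B_R}\omega\psi^2,
\end{equation}
and $v(0)<M$.
\end{lem}

\begin{proof}
Assume first that $D$ is smooth and bounded. Testing $-\Delta v=1$ against $v\psi^2\in H_0^1(D)$ gives the equality in
\[
\int v^2\psi^2\leq\int|\nabla(v\psi)|^2=\int v\psi^2+\int v^2|\nabla\psi|^2.
\]
Hence $\int[(1-p^2)v^2-v]\psi^2\leq0$. On the other hand, Lemma \ref{lem:profile}(i) gives
\[
(r^nw^2p\psi^2)'=r^n\big[(1-p^2)w^2-w\big]\psi^2,
\]
so $\int[(1-p^2)w^2-w]\psi^2=0$. Subtracting, we obtain
\begin{equation}\label{eq:square}
\int(1-p^2)(v-w)^2\psi^2+\int\omega\,(v-w)\psi^2\leq0.
\end{equation}
Let $\bar v(r)$ be the mean of $v$ over $\partial B_r$. The strong Markov property at the exit time of $B_r$ gives $v(0)\leq r^2/(2d)+\bar v(r)$. Thus $\bar v(r)-w(r)\geq v(0)-M$ for $r\leq R$. Since $\omega\psi^2$ is radial, nonnegative and zero outside $B_R$, inequality \eqref{eq:square} implies \eqref{eq:stability}.

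A general $D$ is an increasing union of smooth bounded domains containing $0$. Their rates are at least $1/2$ and their torsion functions increase to $u_D$. So $v(0)\leq M$, and \eqref{eq:stability} follows from Fatou's lemma. Since any point of $D$ can serve as the origin, $v$ is bounded, and hence it is a smooth solution of $\Delta v=-1$ in $D$.

If $v(0)=M$, then $v=w$ almost everywhere. As $w>0$, the open set $D\cap\{r>R\}$ is then nonempty, and $\Delta w=-1$ on it. This contradicts Lemma \ref{lem:profile}(iv).
\end{proof}

For the lower bound we use the density theorem of Dal Maso and Mosco \cite{DM}; see also \cite{BB}. It says the following. Let $\Omega\subset\mathbb{R}^d$, $d\geq2$, be bounded and open, and let $m$ be a nonnegative Borel measure on $\Omega$ that vanishes on sets of zero capacity. Then there are open sets $D_k\subset\Omega$ such that, for every $f\in L^2(\Omega)$, the solutions of $-\Delta v_k=f$ in $H_0^1(D_k)$ converge in $L^2(\Omega)$ to the weak solution of $-\Delta v+vm=f$ in $H_0^1(\Omega)\cap L^2(m)$.

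The solution operators are self-adjoint and uniformly bounded from $L^2(\Omega)$ to $H_0^1(\Omega)$, so by Rellich's theorem they converge in norm on $L^2(\Omega)$. Consequently
\begin{equation}\label{eq:gamma}
2\lambda(D_k)\to\inf_{0\neq\phi\in H^1_0(\Omega)}\frac{\int|\nabla\phi|^2+\int\phi^2\,dm}{\int\phi^2}.
\end{equation}
Perforated domains were used in \cite{vdB,HLP} for the opposite purpose, namely to show that the infimum of $\lambda(D)\|u_D\|_\infty$ is $1$.

\begin{lem}\label{lem:lower}
The supremum of $\lambda(D)\|u_D\|_\infty$ over bounded domains is at least $M$.
\end{lem}

\begin{proof}
Let $m=(1+\Delta w)/w$, with the Laplacian taken in the sense of distributions, so that $-\Delta w+wm=1$. By Lemma \ref{lem:profile}(iv), $m$ is a nonnegative measure. Indeed, it vanishes in $B_R$, it is $(U'(R)+R/d)/U(R)$ times surface measure on $\partial B_R$, and on $\{r>R\}$ it has a density which is at least $1/(dM)$ and is bounded on bounded sets. In particular $m$ vanishes on sets of zero capacity, and by the trace theorem $\int\phi^2\,dm$ is a continuous form on $H^1(B_L)$ for every $L>R$.

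Let $g$ be Lipschitz with compact support and let $\phi=wg$. Testing the equation for $w$ against $wg^2$ gives
\[
\int|\nabla\phi|^2+\int\phi^2\,dm=\int w^2|\nabla g|^2+\int wg^2.
\]
By Lemma \ref{lem:profile}(i), the continuous vector field $w^2p\,x/|x|$ has divergence $w^2-w+w^2p^2$. Integration by parts therefore yields
\[
0\leq\int w^2\Big|\nabla g+pg\frac x{|x|}\Big|^2=\int w^2|\nabla g|^2+\int wg^2-\int w^2g^2.
\]
So the infimum in \eqref{eq:gamma} is at least $1$ when $\Omega=B_L$.

Next let $v_L\in H_0^1(B_L)$ solve $-\Delta v_L+v_Lm=1$. The radial function $\xi=w-v_L$ satisfies $\Delta\xi=\xi m$ and equals $w(L)$ on $\partial B_L$, so $0\leq\xi\leq M$ by the maximum principle. It is harmonic in $B_R$, hence equal to a constant $c_L$ there, and it is subharmonic in $B_L$, hence nondecreasing in $r$. Thus $(r^n\xi')'\geq c_Lr^n/(dM)$ on $(R,L)$. Integrating twice gives
\[
M\geq\xi(L)\geq\frac{c_L(L-R)^2}{2d^2M},
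\]
so $c_L\to0$ as $L\to\infty$. Also $\|v_L\|_\infty\geq M-c_L$.

Take the sets $D_k$ from the density theorem with $\Omega=B_L$. Since $u_{D_k}/2\to v_L$ in $L^2$, we have
\[
\liminf_{k\to\infty}\lambda(D_k)\|u_{D_k}\|_\infty\geq\|v_L\|_\infty\geq M-c_L.
\]
Passing to a component of $D_k$ does not decrease the rate and does not change the torsion function on that component. Letting $L\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By scaling and translation, Lemma \ref{lem:upper} gives $\lambda(D)u_D(x)<M$ whenever $\lambda(D)>0$ and $x\in D$. With Lemma \ref{lem:lower}, this proves that $C_d=M$, and also the inequality in \eqref{eq:strict} and its optimality. The equality in \eqref{eq:strict} is Wald's identity, which applies because $\mathbb{E}_0[\tau_D]<\infty$.

Every root of \eqref{eq:match} thus gives the same $M$, and so the same function $p_1$. Each root solves $p_1=P$. Since $p_1$ is strictly increasing and $P$ is decreasing, there is only one.
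\end{proof}

\subsection{Proof of Theorem \ref{thm:values}}

\begin{proof}[Proof of the bounds for $C_2$]
Let $d=2$ and $x=1/\zeta$. Since $3K=\sqrt{\zeta^2+12}-2\zeta$, the first identity in \eqref{eq:derivs} becomes
\[
x'=\Phi(r,x):=\frac{(x-r)\big(\sqrt{1+12x^2}-2\big)}{3r}.
\]
We claim that
\begin{equation}\label{eq:barriers}
r+0.77<x(r)<1.03\,r+0.745\qquad\text{for }r\geq1.79.
\end{equation}
By \eqref{eq:delta}, $r^2\delta\to\sqrt3/2$ at infinity. Hence $x-r=r^2\delta/(1-r\delta)\to\sqrt3/2$, and \eqref{eq:barriers} holds for large $r$. Using $s\leq\sqrt{1+s^2}\leq s+1/(2s)$, we have for $r\geq1.79$
\begin{align*}
\Phi(r,r+0.77)&\leq\frac{0.77}3\Big(3.47+\frac{0.73}r\Big)<1,\\
\Phi(r,1.03\,r+0.745)&\geq\frac13(0.03\,r+0.745)\Big(\frac{0.58}r+3.56\Big)\\
&\geq\frac13\big(\sqrt{0.03\cdot0.58}+\sqrt{0.745\cdot3.56}\,\big)^2>1.03.
\end{align*}
At the largest $r\geq1.79$ where \eqref{eq:barriers} failed, we would have either $x'\geq1$ on the lower line or $x'\leq1.03$ on the upper line. Both are excluded, so the claim holds.

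For $1.793\leq r\leq1.794$ it follows that $2.563<x<2.593$, and hence
\[
0.6451<P(r)<0.6461.
\]
The right side of \eqref{eq:match} is $P+r(1-P^2)$, which decreases in $P$ in this range. It is therefore greater than $1.6906$ at $r=1.793$ and less than $1.6926$ at $r=1.794$. The power series of $J_0$ and $J_1$ give $b(1.793)<1.6899$ and $b(1.794)>1.6927$. So $1.793<R<1.794$, and \eqref{eq:Cd} yields
\[
1.660<\frac{1.793^2}4+\frac1{2(1-0.6451^2)}<C_2<\frac{1.794^2}4+\frac1{2(1-0.6461^2)}<1.663.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the asymptotic formula]
All implied constants are absolute. Put $a=n/2$ and $Z=\sqrt Y=U\sqrt P$. By \eqref{eq:derivs},
\[
Z'=\Big(1-\frac ar\Big)Z-E,\qquad E=\Big(1-\frac\zeta2\Big)Z=\frac{1+3P}{4\sqrt P\,(1+P)}.
\]
With $s=\sqrt P$ we have $1+3P-2\sqrt P(1+P)=(1-s)(1-s+2s^2)$. Since $1-P\leq1/(2U)\leq1/(2Z)$, this gives $0\leq E-\frac12=O(1/Z)$, and we also get $U-Z=O(1)$. As $Z$ is bounded at infinity,
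\begin{equation}\label{eq:Z}
Z(r)=\int_0^\infty E(r+t)\Big(1+\frac tr\Big)^ae^{-t}\,dt.
\end{equation}
For $r\geq a$ the integrand is at least $\frac12\exp\big(-t(r-a)/a-t^2/(2a)\big)$, and therefore
\[
\frac1{Z(r)}=O\Big(\frac1{\sqrt a}+\frac{r-a}a\Big).
\]
Laplace's method and an integration by parts give, respectively,
\[
I:=\int_0^\infty\Big(1+\frac ta\Big)^ae^{-t}\,dt=\sqrt{\frac{\pi a}2}+O(1),\qquad
\int_0^\infty t\Big(1+\frac ta\Big)^ae^{-t}\,dt=a+I.
\]
Inserting $E(a+t)=\frac12+O(a^{-1/2}+t/a)$ in \eqref{eq:Z}, we get $Z(a)=I/2+O(1)$. So the convex function $N(r)=U(r)+r^2/(2d)$, which satisfies $N(R)=C_d$, has
\begin{equation}\label{eq:Na}
N(a)=\frac d8+U(a)+O(1),\qquad U(a)=\frac{\sqrt{\pi d}}4+O(1).
\end{equation}

It remains to compare $N(R)$ with $N(a)$. We can write $U'=-\beta\delta$ as
\begin{equation}\label{eq:Uprime}
U'=2\beta\Big(1-\frac ar\Big)-\frac12-\frac{(1-P)(3P^2-1)}{2(1+P)(1+3P^2)}.
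\end{equation}
Thus $N'(a)<0$, while $N'(R)>0$ by Lemma \ref{lem:profile}(iv). It follows that $a<R<j$, and it is classical that $j=d/2+O(d^{1/3})$ \cite{Watson}. Using convexity, \eqref{eq:Uprime} and $2\beta\leq U$, we have on $[a,R]$
\[
-\frac12-O(d^{-1/2})\leq U'(a)\leq U'\leq-\frac12+U(a)\frac{R-a}a=-\frac12+O(d^{-1/6}).
\]
Since $r/d=\frac12+O(d^{-2/3})$ there, $N'=O(d^{-1/6})$ on an interval of length $O(d^{1/3})$. Hence $C_d=N(a)+O(d^{1/6})$, and \eqref{eq:Na} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}

Let $f$ map the unit disk $\mathbb{D}$ conformally onto $D$ with $f(0)=0$. By conformal invariance, $W_{\tau_D}$ is distributed under $\mathbb{P}_0$ as the boundary value of $f$ at a uniform point of the circle, and
\begin{gather}
\mathbb{E}_0[\tau_D]=\frac1\pi\int_{\mathbb{D}}|f'|^2\log\frac1{|z|}=\frac12\|f\|_{H^2}^2,\label{eq:H2}\\
\frac1{2\lambda(D)}=\sup_{0\neq\phi\in H_0^1(\mathbb{D})}\frac{\int_{\mathbb{D}}|f'|^2\phi^2}{\int_{\mathbb{D}}|\nabla\phi|^2},\label{eq:pullback}
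\end{gather}
where $H^2$ is the Hardy space. As in Boudabra's existence theorem for the perimeter problem \cite{Boudabra}, the point is to obtain strong convergence in $H^2$. Here it comes from a lower bound on the rates.

\begin{lem}\label{lem:compact}
Let $D_k$ be simply connected planar domains containing $0$ with $\mathbb{E}_0[\tau_{D_k}]=\sigma^2\in(0,\infty)$ and $\lambda(D_k)\to\ell>0$. Then there is a simply connected domain $D$ containing $0$ with $\mathbb{E}_0[\tau_D]=\sigma^2$ and $\lambda(D)\geq\ell$ such that, along a subsequence, $W_{\tau_{D_k}}\to W_{\tau_D}$ in distribution.
\end{lem}

\begin{proof}
Let $f_k:\mathbb{D}\to D_k$ be conformal with $f_k(0)=0$. By \eqref{eq:H2}, we may assume that $f_k\to f$ weakly in $H^2$, and so locally uniformly. By Theorem \ref{thm:sharp}, we may also assume that $u_{D_k}\leq A$ for a constant $A$. The Markov property then gives $\mathbb{P}_0(\tau_{D_k}>2Al)\leq2^{-l}$ for $l\in\mathbb{N}$. So the Green functions $g_k=-\frac1\pi\log|f_k^{-1}|$ satisfy
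\[
\int_{D_k}|x|^2g_k=\int_0^\infty\mathbb{E}_0\big[|W_t|^2;\tau_{D_k}>t\big]\,dt
\leq\int_0^\infty\sqrt8\,t\,\mathbb{P}_0(\tau_{D_k}>t)^{1/2}\,dt\leq A'
\]
with $A'$ independent of $k$. Splitting the plane at $|x|=\epsilon^{-1/4}$, we find
\[
\frac1\pi\int_{e^{-\pi\epsilon}<|z|<1}|f_k'|^2\log\frac1{|z|}=\int_{\{g_k<\epsilon\}}g_k\leq(\pi+A')\sqrt\epsilon.
\]
We can therefore pass to the limit in the integral in \eqref{eq:H2}, and $\|f\|_{H^2}^2=2\sigma^2$. Thus $f_k\to f$ strongly in $H^2$. Moreover $f$ is nonconstant, hence univalent by Hurwitz's theorem. Let $D=f(\mathbb{D})$. The boundary values converge in $L^2$, so the exit distributions converge. Fatou's lemma in \eqref{eq:pullback} gives $\lambda(D)\geq\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Solutions for $\mu$ exist by \cite{Gross}. All of them have $\mathbb{E}_0[\tau_D]=\Var\mu$, so their rates have a finite supremum $\ell$. If $\ell=0$, every solution has maximal rate. Otherwise Lemma \ref{lem:compact}, applied to a maximizing sequence, produces a solution with rate $\ell$.

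Every simply connected domain containing $0$ with $\mathbb{E}_0[\tau_D]<\infty$ solves the CSEP for the law of $\Real W_{\tau_D}$. By scaling, $C_*$ is thus the supremum of $\lambda(D)$ over such domains with $\mathbb{E}_0[\tau_D]=1$. An equilateral triangle centered at $0$ gives $C_*\geq4\pi^2/27$ \cite{BC,HLP}. The supremum is attained by Lemma \ref{lem:compact}, so $C_*<C_2$ by \eqref{eq:strict}. The numerical bound follows from Theorem \ref{thm:values}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Gross}}

For a continuous real function $h$ on the circle $\mathbb{R}/2\pi\mathbb{Z}$, let
\[
Sh(z)=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{i\theta}+z}{e^{i\theta}-z}\,h(\theta)\,d\theta,\qquad z\in\mathbb{D}.
\]
Let $F$ be the distribution function of $\mu$ and let $q(\theta)=F^{-1}(|\theta|/\pi)$ for $0<|\theta|<\pi$. Under our assumptions, $q$ extends continuously to the circle, has mean zero, and is $C^2$ with $q'>0$ on $(0,\pi)$. Gross's domain is $G_\mu=Sq(\mathbb{D})$.

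Call $h$ \emph{admissible} if it is continuous, increases on $[0,\pi]$, decreases on $[-\pi,0]$, and has law $\mu$ under the uniform measure. For such $h$, an integration by parts gives
\[
\Real\big[(1-z^2)(Sh)'(z)\big]=-\frac1\pi\int_{-\pi}^\pi\frac{1-|z|^2}{|e^{i\theta}-z|^2}\sin\theta\,dh(\theta)<0.
\]
As a function of $\log\frac{1+z}{1-z}$, which ranges over a strip, $Sh$ therefore has a derivative with negative real part, and so it is univalent. (This criterion is classical; see \cite{Kaplan}.) Since $Sh(0)=0$ and $Sh\in H^2$, the domain $Sh(\mathbb{D})$ solves the CSEP for $\mu$. We will raise the rate by sliding the sublevel sets of $q$ along the circle in a rapidly oscillating way.

\begin{proof}[Proof of Theorem \ref{thm:Gross}]
Give the real space $H_0^1(\mathbb{D})$ the norm $\|\nabla\phi\|_2$, and regard $L^2(\mathbb{D};\mathbb{C})$ as a real Hilbert space. Define an operator between these spaces by $T_h\phi=(Sh)'\phi$. By \eqref{eq:pullback}, it suffices to find an admissible $h$ with $\|T_h\|<\|T_q\|$.

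We have $|(Sh)'(z)|\leq2\|h\|_\infty/(1-|z|)$, so Hardy's inequality
\[
\int_{\mathbb{D}}\frac{\phi^2}{(1-|z|)^2}\leq4\int_{\mathbb{D}}|\nabla\phi|^2
\]
gives $\|T_h\|\leq4\|h\|_\infty$. By dominated convergence it also gives, for each fixed $\phi$,
\begin{equation}\label{eq:weak}
T_{h_k}\phi\to T_h\phi\quad\text{if }\sup_k\|h_k\|_\infty<\infty\text{ and }h_k\to h\text{ weakly in }L^2.
\end{equation}
By Rellich's theorem $T_h$ is compact for trigonometric polynomials $h$, and hence for all continuous $h$. The top eigenvalue $\kappa=\|T_q\|^2$ of $A_0=T_q^*T_q$ is simple, since its eigenfunctions correspond to ground states of the connected set $G_\mu$. Let $\phi$ be a unit eigenvector, and let $\gamma>0$ be the distance from $\kappa$ to the rest of the spectrum.

Let $s$ be an even $C^1$ function on the circle vanishing near $0$ and $\pi$. For small $|\epsilon|$, define $q_\epsilon$ by $q_\epsilon(\theta+\epsilon s(\theta))=q(\theta)$. For $0<\theta<\pi$, the set $\{q_\epsilon<q(\theta)\}$ is the interval $(-\theta+\epsilon s(\theta),\theta+\epsilon s(\theta))$, which has length $2\theta$. So $q_\epsilon$ is admissible. By Taylor's formula, uniformly on the circle,
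\[
q_\epsilon=q+\epsilon h_1+\epsilon^2h_2+o(\epsilon^2),\qquad h_1=-sq',\quad h_2=\tfrac12(s^2q')'.
\]
Hence $T_{q_\epsilon}^*T_{q_\epsilon}=A_0+\epsilon A_1+\epsilon^2A_2+o(\epsilon^2)$ in norm, where, for $\chi\in H_0^1(\mathbb{D})$,
\[
\langle A_1\phi,\chi\rangle=2\langle T_{h_1}\phi,T_q\chi\rangle,\qquad
\langle A_2\phi,\phi\rangle=2\langle T_{h_2}\phi,T_q\phi\rangle+\|T_{h_1}\phi\|^2.
\]
In the first formula we used that $\phi$ and $\chi$ are real. It implies $\|A_1\phi\|^2\leq4\kappa\|T_{h_1}\phi\|^2$. The second order perturbation formula for a simple eigenvalue \cite{Kato} now gives
\begin{equation}\label{eq:expansion}
\|T_{q_\epsilon}\|^2=\kappa+\epsilon\kappa_1(s)+\epsilon^2\kappa_2(s)+o(\epsilon^2),
\end{equation}
with
\begin{equation}\label{eq:second}
\kappa_2(s)\leq\langle A_2\phi,\phi\rangle+\frac{\|A_1\phi\|^2}\gamma
\leq\big\langle T_{(s^2q')'}\phi,T_q\phi\big\rangle+\Big(1+\frac{4\kappa}\gamma\Big)\|T_{sq'}\phi\|^2.
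\end{equation}

It remains to choose $s$. The function $Q(\theta)=-\int_0^\theta q$ is odd and Lipschitz, vanishes at $0$ and $\pi$, and is positive on $(0,\pi)$. Let $0\leq\eta_k\leq1$ be smooth even cutoffs which vanish within distance $1/k$ of $\{0,\pi\}$, equal $1$ beyond distance $2/k$, and satisfy $|\eta_k'|=O(k)$. The functions $(\eta_k^2Q)'$ are uniformly bounded and tend to $-q$ almost everywhere. By \eqref{eq:weak}, we can fix $k$ such that
\[
\big\langle T_{(\eta_k^2Q)'}\phi,T_q\phi\big\rangle<-\kappa/2.
\]
Let $\alpha=\eta_k\sqrt{Q/q'}$, an even $C^1$ function, and for $l\in\mathbb{N}$ and $|\theta|\leq\pi$ put
\[
s_l(\theta)=\alpha(\theta)\cos l\theta,\qquad \tilde s_l(\theta)=\alpha(\theta)\sin l|\theta|.
\]
Both are even $C^1$ functions vanishing near $0$ and $\pi$, and $(s_l^2+\tilde s_l^2)q'=\eta_k^2Q$. The functions $s_lq'$ and $\tilde s_lq'$ are uniformly bounded and tend weakly to zero as $l\to\infty$. Adding the two instances of \eqref{eq:second} and using \eqref{eq:weak}, we obtain
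\[
\limsup_{l\to\infty}\big(\kappa_2(s_l)+\kappa_2(\tilde s_l)\big)\leq-\kappa/2.
\]
So $\kappa_2(s)<0$ for some $s$. Choose a sufficiently small $\epsilon\neq0$ with $\epsilon\kappa_1(s)\leq0$. Then \eqref{eq:expansion} gives $\|T_{q_\epsilon}\|<\|T_q\|$, and $D=Sq_\epsilon(\mathbb{D})$ is the required solution.
\end{proof}

\end{document}
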